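\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}_0}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ee}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ue}{U_\ee}
\newcommand{\Uoe}{U_{0,\ee}}
\newcommand{\Uoqg}{U_{0,\ee,QG}}
\newcommand{\Uoosc}{U_{0,\ee,osc}}
\newcommand{\Te}{T_\ee^*}
\newcommand{\Tqg}{T_{QG}^*}
\newcommand{\me}{\mu_\ee}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\title{A short proof of the quasi-geostrophic asymptotics for the primitive
system with large ill-prepared data in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
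We give a short proof of Charve's theorem on the lifespan and the
quasi-geostrophic limit of the primitive system with very large ill-prepared
data in critical spaces. It uses one energy inequality and one Strichartz
estimate, which is $L^2$ in time and is derived from the one-dimensional van der
Corput lemma without frequency localization. The argument also removes one of
the assumptions, improves the convergence rates, and applies on every bounded
time interval.
\end{abstract}

\section{Introduction}

\subsection{Geophysical fluids}

At planetary scales, oceans and atmospheres rotate fast and are stably
stratified. When the two effects are comparable, with Rossby number $\ee$ and
Froude number $\ee F$, a standard model in $\R^3$ is the primitive system
\begin{equation}
\begin{cases}
\partial_t\Ue-\nu\Delta\Ue+\frac1\ee\bP\cA\Ue=-\bP(\Ue\cdot\n\Ue),\\
\Ue=\bP\Ue,\qquad \Ue|_{t=0}=\Uoe.
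\end{cases}
\label{PE}\tag{$PE_\ee$}
\end{equation}
The first three components of $\Ue$ form the velocity and the fourth is the
potential temperature. The Leray projector $\bP$ acts on the velocity, and
$$
\cA U=(-U^2,\;U^1,\;F^{-1}U^4,\;-F^{-1}U^3),\qquad
f\cdot\n g=\sum_{i=1}^3f^i\partial_ig .
$$
We call $f$ divergence-free if $f=\bP f$, in which case
$f\cdot\n g=\dv(f\otimes g)$. As in the theorem we are going to prove,
viscosity and thermal diffusivity have the same value $\nu>0$, and $F>0$ is
fixed with $F\neq1$.

We write $\|f\|_s$ for the norm of $\dot H^s(\R^3)$, and $L^p_TY$ for
$L^p(0,T;Y)$. The energy space
$\dot E^s_T=\mathcal C([0,T];\dot H^s)\cap L^2_T\dot H^{s+1}$ is normed by
$$
\|f\|_{\dot E^s_T}^2=\sup_{t\leq T}\|f(t)\|_s^2+\nu\int_0^T\|f(t)\|_{s+1}^2\,dt .
$$

\subsection{QG/osc decomposition, limit system and strong solutions}

The potential vorticity of $U$ is
$\Omega(U)=\partial_1U^2-\partial_2U^1-F\partial_3U^4$. With
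$\Delta_F=\partial_1^2+\partial_2^2+F^2\partial_3^2$, put
$$
\cQ U=(-\partial_2,\partial_1,0,-F\partial_3)\Delta_F^{-1}\Omega(U),
\qquad \cP U=U-\cQ U .
$$
Fields in the range of $\cQ$ are called quasi-geostrophic, and fields in the
range of $\cP$ oscillating. The symbol of $\cQ$ is the orthogonal projector onto
$(-\xi_2,\xi_1,0,-F\xi_3)$, so that $\bP\cQ=\cQ\bP=\cQ$ and $\bP\cA\cQ=0$. We
set $\Uoqg=\cQ\Uoe$ and $\Uoosc=\cP\Uoe$.

The limit of \eqref{PE} as $\ee\to0$ is the quasi-geostrophic system
\begin{equation}
\partial_tV-\nu\Delta V=-\cQ(V\cdot\n V),\qquad V=\cQ V,\qquad V|_{t=0}=V_0 .
\label{QG}\tag{$QG$}
\end{equation}
A quasi-geostrophic field satisfies $\Omega(V\cdot\n V)=V\cdot\n\Omega(V)$.
Hence $\Omega=\Omega(V)$ solves
\begin{equation}
\partial_t\Omega+V\cdot\n\Omega-\nu\Delta\Omega=0 .
\label{vort}
\end{equation}
Since $\cA$ is skew-symmetric, the local theory of both systems is that of the
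Navier-Stokes equations (see \cite[Chapter 5]{BCD} and \cite{CDGG}). It is the
only result on fluids that we take for granted.

\begin{thm}[Fujita-Kato]\label{thFK}
For divergence-free, respectively quasi-geostrophic, data in $\dot H^{1/2}$,
Systems \eqref{PE} and \eqref{QG} have a unique maximal solution, which lies in
$\dot E^{1/2}_t$ for every $t$ below its lifespan $T^*>0$. If the data also lie
in $\dot H^s$ with $0\leq s\leq1$, the solution lies in $\dot E^s_t$ for every
$t<T^*$. If $T^*<\infty$, its $L^2(0,T^*;\dot H^{3/2})$-norm is infinite.
\end{thm}

The two lifespans are denoted by $\Te$ and $\Tqg$. Following the method of
Chemin, Desjardins, Gallagher and Grenier for rotating fluids \cite{CDGG},
Charve studied the convergence of $\Ue$ to $V$ in \cite{C04,C08}. In
\cite{C19,C20} he obtained rates for $V_0\in H^{1/2+\delta}$ and oscillating
parts as large as a negative power of $\ee$. For small quasi-geostrophic parts,
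global solutions were also constructed by Iwabuchi, Mahalov and Takada
\cite{IMT}. The main theorem of \cite{C} dispenses with the assumption
$V_0\in L^2$. Roughly speaking, it says that $\Ue$ follows $V$ as long as
$\ee^{\delta/2}\|\Uoosc\|_{1/2+\delta}$ is small.

\subsection{Auxiliary system and statement of the results}

The field $G=\bP\cP(V\cdot\n V)=(\bP-\cQ)(V\cdot\n V)$ is divergence-free and
oscillating, and \eqref{QG} can be written as
\begin{equation}
\partial_tV-\nu\Delta V+\tfrac1\ee\bP\cA V=-\bP(V\cdot\n V)+G .
\label{QG2}
\end{equation}
Define the wave $W$ and the remainder $Z$, both depending on $\ee$, by
\begin{equation}
\partial_tW-\nu\Delta W+\tfrac1\ee\bP\cA W=-G,\quad W|_{t=0}=\Uoosc,
\qquad Z=\Ue-V-W .
\label{defW}
\end{equation}
In the notation of \cite{C}, $V=\widetilde U_{QG}$,
$W=W^h_\ee+W^{inh}_\ee$ and $Z=\delta_\ee$. From now on we fix
$$
\Co\geq1,\qquad 0<\delta\leq\tfrac16,\qquad \sigma=\tfrac12+\delta .
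$$

\begin{thm}[Charve, {\cite[Theorem 3]{C}}]\label{thC}
Let $\alpha_0>0$ and $T<\Tqg$. Let $\Uoe\in\dot H^{1/2}\cap\dot H^\sigma$ be
divergence-free and $V_0$ quasi-geostrophic, with
\begin{equation}
\|V_0\|_{\dot H^{1/2}\cap\dot H^\sigma}\leq\Co,\qquad
\|\Uoqg-V_0\|_{\dot H^{1/2}\cap\dot H^\sigma}\leq\Co\ee^{\alpha_0}.
\label{H1}
\end{equation}
The following statements hold for $0<\ee\leq\ee_T$. The positive constants
$\ee_T,m_T,\DD_T$ depend on $F,\nu,\Co,\delta,\alpha_0,T$, and on
$\gamma,c,\eta,\eta',k$ where these occur.
\begin{enumerate}
\item If $\|\Uoosc\|_\sigma\leq m(\ee)\ee^{-\delta/2}$ with $m(\ee)\leq m_T$,
then $\Te>T$ and
$$
\|Z\|_{\dot E^{1/2}_T}\leq\DD_T\max\big(\ee^{\alpha_0},\ee^{\delta/2},m(\ee)\big).
$$
\item Suppose that $\|\Uoosc\|_\sigma\leq\Co\ee^{-\gamma}$, where
$\gamma=(1-2\eta_0)\frac\delta2$ and $0<\eta_0<\frac12$.
\begin{enumerate}
\item Then $\Te>T$, and for $\frac12\leq s<\frac12+2\eta_0\delta$,
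$$
\|Z\|_{\dot E^s_T}\leq\DD_T\,\ee^{\min(\alpha_0,\frac12(\frac12+2\eta_0\delta-s))}.
$$
\item Suppose also that $\|\Uoosc\|_{1/2+c\delta}\leq\Co\ee^{-\gamma}$ for some
$0<c<1$. Then for $0<\eta<2\eta_0$ and $0<\eta'<\min(\eta,c)$,
$$
\big\||D|^{\eta'\delta}(\Ue-V)\big\|_{L^2_TL^\infty}
\leq\DD_T\,\ee^{\min(\alpha_0,(\eta_0-\frac\eta2)\delta)}.
$$
\item Suppose in addition that $\Uoosc\in\dot H^{1/2-\delta}$ and that
\eqref{H1} holds in $\dot H^{1/2-\delta}\cap\dot H^\sigma$. Then for $0<k<1$,
$0<\eta<2\eta_0$ and $\frac12-\eta\delta\leq s<\frac12$,
\begin{align*}
\|Z\|_{\dot E^s_T}&\leq\DD_T\,
\ee^{\min(\alpha_0,\frac{k\eta_0\delta}{2-s},\frac12(\frac12+2\eta_0\delta-s))},\\
\|\Ue-V\|_{L^2_TL^\infty}&\leq\DD_T\,
\ee^{\frac12\min(\alpha_0,\frac23k\eta_0\delta)+\frac12\min(\alpha_0,k\eta_0\delta)}.
\end{align*}
\end{enumerate}
\end{enumerate}
\end{thm}

All these cases follow from a single statement.

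\begin{thm}\label{thM}
Let $s_0\in\{\frac12-\delta,\frac12\}$ and let $V_0$ be quasi-geostrophic with
$\|V_0\|_{\dot H^{s_0}\cap\dot H^\sigma}\leq\Co$. Then $\Tqg=\infty$. For each
$T<\infty$ there are $\mu_*,\DD>0$, depending only on $F,\nu,\Co,\delta,T$, with
the following property. Let $\Uoe\in\dot H^{s_0}\cap\dot H^\sigma$ be
divergence-free and put
$$
a_\ee=\|\Uoqg-V_0\|_{\dot H^{s_0}\cap\dot H^\sigma},\qquad
\me=\ee^{\delta/2}\big(1+\|\Uoosc\|_\sigma\big).
$$
If $a_\ee+\me\leq\mu_*$, then $\Te>T$ and, for all $s\in[s_0,\sigma]$,
\begin{equation}
\|Z\|_{\dot E^s_T}\leq\DD\big(a_\ee+\me+\ee^{\frac14-\frac s2}\me^2\big).
\label{main1}
\end{equation}
If moreover $0\leq d<s-\frac12$, then, with a constant that also depends on $d$
and $s$,
\begin{equation}
\big\||D|^d(\Ue-V)\big\|_{L^2_TL^\infty}
\leq\DD_{d,s}\big(a_\ee+\ee^{-\frac d2}\me+\ee^{\frac14-\frac s2}\me^2\big).
\label{main2}
\end{equation}
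\end{thm}

\begin{rem}
In the setting of Point 2, Theorem \ref{thM} gives the rate
$\ee^{\min(\alpha_0,\eta_0\delta)}$ in 2.a and in both estimates of 2.c. The
bound in $\dot H^{1/2+c\delta}$ is never used, and the $L^2_TL^\infty$ estimate
of 2.c needs no low-frequency assumption. See Section \ref{secded}.
\end{rem}

\begin{rem}
The proof is shorter than that of \cite{C} for three reasons.
\begin{enumerate}
\item The space $X$ with norm
$$
\|f\|_X=\|f\|_{L^\infty}+\|\n f\|_{L^3}
$$
acts by multiplication on $\dot H^s$ for $0\leq s\leq1$. Once $V$ is bounded and
$W$ is small in $L^2_TX$, this handles every interaction between two different
fields among $V,W,Z$. In \cite{C} there are ten terms to estimate in various
space-time norms, and the cases $s\geq\frac12$ and $s<\frac12$ are separate.
\item The force $G$ lies in $L^1_T\dot H^\sigma$ without any low-frequency
assumption. So $W$ need not be split, and Minkowski's inequality replaces the
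inhomogeneous Strichartz estimate developed in \cite{C}.
\item We keep the heat factor inside the oscillatory integral. The $TT^*$ kernel
is then bounded by a function homogeneous of degree $-1$ in time, and Schur's
test gives an $L^2L^\infty$ bound directly from Sobolev data. This avoids the
Chemin-Lerner spaces, and the interpolation into $\dot B^s_{2,1}$ that produces
the parameter $c$. The decay itself follows from a one-dimensional integration
by parts, in place of Littman's theorem.
\end{enumerate}
\end{rem}

\begin{rem}
Several ingredients are borrowed. The decomposition $\Ue=V+W+Z$, the continuity
argument and the use of $\|\n W\|_{L^2L^3}$ come from \cite{CDGG,C04,C19,C20,C}.
An unsplit wave with a force integrable in time appears in \cite{C19,C20}, for
$V_0\in H^{1/2+\delta}$. The use of \eqref{vort} to solve \eqref{QG} globally is
also classical, see \cite{C04,C08}. For frequencies in an annulus, the decay
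rate of Lemma \ref{lemdisp} is known \cite{IMT,C20}. Integration by parts in the
variable $\xi_3/|\xi|$ was used for the Coriolis phase by Guo, Huang, Pausader
and Widmayer \cite{GHPW}; see \cite{EW} for a two-dimensional precursor. The
last step of the proof of Proposition \ref{propStri} is Schur's proof of
Hilbert's inequality \cite[Chapter IX]{HLP}. Gentil and Tabary \cite{GT} obtain
$L^6_{t,x}$ Strichartz estimates by a different route, through Fourier
restriction. The scheme of \cite{C} has recently been pursued for rotating
magnetohydrodynamics in \cite{C26}.
\end{rem}

Section \ref{secproof} proves Theorems \ref{thC} and \ref{thM}, and then the
global version for small $V_0$ \cite[Theorem 4]{C}. The appendix proves the
product laws and the Strichartz estimate. Its last part, which is independent
of the rest, explains why we leave aside the companion result of \cite{C} on
rotating fluids: its remainder estimate does not hold as stated. We do not
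discuss unequal viscosities.

\section{Proof of Theorems \ref{thC} and \ref{thM}}\label{secproof}

We work under the assumptions of Theorem \ref{thM}, with $s\in[s_0,\sigma]$.
Constants $C$ depend only on $F,\nu,\delta$, and constants $\DD$ may also depend
on $\Co$ and $T$. The tools are Lemma \ref{lemprod} and Proposition
\ref{propStri} from the appendix, and the usual energy inequality.

\begin{lem}\label{lemen}
Let $u\in\dot E^s_t$ be a divergence-free solution of
$\partial_tu-\nu\Delta u+\lambda\bP\cA u=f$, where $\lambda\in\R$. If
$\|f\|_{s-1}\leq b_1\|u\|_s+b_2$ with $b_1,b_2\in L^2(0,t)$, then
$$
\|u\|_{\dot E^s_t}\leq C\big(\|u(0)\|_s+\|b_2\|_{L^2_t}\big)
\exp\big(C\|b_1\|_{L^2_t}^2\big).
$$
\end{lem}
\textbf{Proof:} Since $(\bP\cA u|u)_{\dot H^s}=0$, we have
$$
\frac d{dt}\|u\|_s^2+\nu\|u\|_{s+1}^2\leq\frac1\nu\|f\|_{s-1}^2
\leq\frac2\nu\big(b_1^2\|u\|_s^2+b_2^2\big),
$$
and Gronwall's lemma applies. $\blacksquare$

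\subsection{Estimates on $V$ and $G$}

\begin{prop}\label{propV}
We have $\Tqg=\infty$ and
$\|V\|_{\dot E^s_T}+\|V\|_{L^2_TX}+\|G\|_{L^1_T\dot H^s}\leq\DD$.
\end{prop}
\textbf{Proof:} For $t<\Tqg$ let $K(t)=\|V\|_{L^2_t\dot H^{3/2}}$. Lemma
\ref{lemen} and the product law \eqref{P1} give
\begin{equation}
\|V\|_{\dot E^s_t}\leq C\Co e^{CK(t)^2}.
\label{estV}
\end{equation}
We first bound $K$. From
$\|V\|_{3/2}\leq\|V\|_\sigma^\delta\|V\|_{\sigma+1}^{1-\delta}$ and \eqref{estV}
we get $K(t)\leq C\Co t^{\delta/2}e^{CK(t)^2}$. By continuity and the blow-up
criterion, there is $t_0>0$, depending only on $C$, $\Co$ and $\delta$, such
that $t_0<\Tqg$ and $K(t_0)\leq1$. Choose $t_1\leq t_0$ with
$\|V(t_1)\|_{3/2}^2\leq1/t_0$. Interpolation with \eqref{estV} gives
$\|V(t_1)\|_1\leq\DD$. This $\dot H^1$ regularity persists, and the $L^2$ energy
identity for \eqref{vort} reads
$$
\|\Omega(t)\|_0^2+2\nu\int_{t_1}^t\|\Omega\|_1^2\,dt'=\|\Omega(t_1)\|_0^2 .
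$$
As $|\widehat\Omega|$ is comparable to $|\xi||\widehat V|$, we obtain
$\int_{t_1}^t\|V\|_{3/2}^2\leq C\int_{t_1}^t\|\Omega\|_0\|\Omega\|_1\leq\DD$
whenever $t_1\leq t\leq T$ and $t<\Tqg$. Since $T$ is arbitrary, $\Tqg=\infty$
and $K(T)\leq\DD$.

Now \eqref{estV} bounds $\|V\|_{\dot E^s_T}$. By \eqref{P4} and the Sobolev
embedding, $\|V\|_X\leq C(\|V\|_{1/2}+\|V\|_{\sigma+1})$, which bounds
$\|V\|_{L^2_TX}$. Finally \eqref{P2} gives
$\|G\|_s\leq C\|V\|_X\|V\|_{s+1}$, a product of two functions bounded in
$L^2(0,T)$. $\blacksquare$

\subsection{Estimates on $W$}

Since $G\in L^1_T\dot H^s$, the wave $W$ belongs to $\dot E^s_T$. Its norm in
that space may be large, but dispersion makes the following quantities small.

\begin{prop}\label{propW}
For $-2\delta\leq d\leq\delta$ we have
$$
\big\||D|^dW\big\|_{L^2_TL^\infty}\leq\DD\ee^{-\frac d2}\me,\qquad
\|W\|_{L^2_TX}\leq\DD\me,\qquad
\|W\otimes W\|_{L^2_T\dot H^s}\leq\DD\ee^{\frac14-\frac s2}\me^2 .
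$$
\end{prop}
\textbf{Proof:} Let $S_\ee(t)$ be the semigroup generated by
$\nu\Delta-\frac1\ee\bP\cA$. Then
$$
W(t)=S_\ee(t)\Uoosc-\int_0^tS_\ee(t-t')G(t')\,dt',
$$
and by Proposition \ref{propV},
$$
\|W\|_{L^\infty_T\dot H^\sigma}\leq
M:=\|\Uoosc\|_\sigma+\|G\|_{L^1_T\dot H^\sigma}\leq\DD\ee^{-\delta/2}\me .
$$
Apply Proposition \ref{propStri} to $|D|^dW$ with $(r,\beta)=(\infty,\delta-d)$,
and to $\n W$ with $(r,\beta)=(3,\delta)$, using Minkowski's inequality in $t'$.
Both pairs are admissible because $\delta\leq\frac16$. We get
$$
\big\||D|^dW\big\|_{L^2_TL^\infty}\leq C\ee^{\frac{\delta-d}2}M,\qquad
\|\n W\|_{L^2_TL^3}\leq C\ee^{\frac\delta2}M,
$$
which proves the first two estimates. For $\kappa\in\{0,2\delta\}$, the product
law \eqref{P3} then yields
$$
\|W\otimes W\|_{L^2_T\dot H^{\sigma-\kappa}}
\leq C\big\||D|^{-\kappa}W\big\|_{L^2_TL^\infty}\|W\|_{L^\infty_T\dot H^\sigma}
\leq\DD\ee^{\frac{\kappa-\delta}2}\me^2 .
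$$
This is the third estimate for $s=\frac12\pm\delta$. The intermediate values
follow by H\"older's inequality. $\blacksquare$

\subsection{Estimates on $Z$ and bootstrap argument}

By \eqref{PE}, \eqref{QG2} and \eqref{defW}, we have $Z(0)=\Uoqg-V_0$ and
$$
\partial_tZ-\nu\Delta Z+\tfrac1\ee\bP\cA Z=-\bP(Z\cdot\n Z)-\bP\dv N,
$$
where
$$
N=Z\otimes(V+W)+(V+W)\otimes Z+V\otimes W+W\otimes V+W\otimes W .
$$
Let $t\leq T$ with $t<\Te$, so that $Z\in\dot E^s_t$. By \eqref{P1} and
\eqref{P2}, Lemma \ref{lemen} applies with
$$
b_1=C\big(\|Z\|_{3/2}+\|V\|_X+\|W\|_X\big),\qquad
b_2=C\|W\|_X\|V\|_s+\|W\otimes W\|_s .
$$
Put $y(t)=\|Z\|_{L^2_t\dot H^{3/2}}$. If $\me\leq1$, Propositions \ref{propV} and
\ref{propW} give
\begin{equation}
\|Z\|_{\dot E^s_t}\leq\DD\big(a_\ee+\me+\ee^{\frac14-\frac s2}\me^2\big)e^{Cy(t)^2}.
\label{estZ}
\end{equation}
For $s=\frac12$ this implies $y(t)\leq\DD(a_\ee+\me)e^{Cy(t)^2}$. With the
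constants of this last inequality, choose $\mu_*\leq1$ such that
$\DD\mu_*e^C<1$. If $a_\ee+\me\leq\mu_*$, the continuous function $y$ starts
from $0$ and cannot take the value $1$. Hence $y<1$.

If we had $\Te\leq T$, then $\Ue=V+W+Z$ would belong to
$L^2(0,\Te;\dot H^{3/2})$, contradicting Theorem \ref{thFK}. So $\Te>T$, and
\eqref{estZ} at $t=T$ gives \eqref{main1}.

For \eqref{main2}, write $\Ue-V=W+Z$. Proposition \ref{propW} bounds $|D|^dW$,
and \eqref{P4} gives
$$
\big\||D|^dZ\big\|_{L^2_TL^\infty}
\leq C_{d,s}\big(\sqrt T\,\|Z\|_{\dot E^{1/2}_T}+\|Z\|_{\dot E^s_T}\big).
$$
We conclude by \eqref{main1}, noting that $\me\leq1$ forces $\ee\leq1$. Theorem
\ref{thM} is proved. $\blacksquare$

\subsection{Proof of Points 1 and 2 of Theorem \ref{thC}}\label{secded}

Take $s_0=\frac12-\delta$ for Point 2.c and $s_0=\frac12$ otherwise. In all
cases $a_\ee\leq\Co\ee^{\alpha_0}$.

In Point 1 we have $\me\leq\ee^{\delta/2}+m(\ee)$. With $m_T=\mu_*/2$, Theorem
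\ref{thM} applies for small $\ee$, and \eqref{main1} with $s=\frac12$ is the
claim.

In Point 2 we have $\me\leq2\Co\ee^{\eta_0\delta}$, so Theorem \ref{thM} again
applies for small $\ee$. Let $s_1=\frac12+2\eta_0\delta<\sigma$. For $s\leq s_1$
we have $\ee^{\frac14-\frac s2}\me^2\leq4\Co^2\ee^{\eta_0\delta}$. Therefore
\eqref{main1}, and \eqref{main2} with $s=s_1$, become
\begin{align}
\|Z\|_{\dot E^s_T}&\leq\DD\,\ee^{\min(\alpha_0,\eta_0\delta)}
&&(s_0\leq s\leq s_1),\label{rate1}\\
\big\||D|^d(\Ue-V)\big\|_{L^2_TL^\infty}
&\leq\DD_{d,s_1}\,\ee^{\min(\alpha_0,\eta_0\delta-\frac d2)}
&&(0\leq d<2\eta_0\delta).\label{rate2}
\end{align}
The three exponents in 2.a and 2.c are at most $\min(\alpha_0,\eta_0\delta)$, so
these points follow from \eqref{rate1} and from \eqref{rate2} with $d=0$. Point
2.b follows from \eqref{rate2} with $d=\eta'\delta$, because $\eta'<\eta$.
$\blacksquare$

\begin{rem}[Small quasi-geostrophic part]
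Suppose that $\|V_0\|_{1/2}\leq c_0\nu$, the Fujita-Kato threshold below which
$\|V\|_{\dot E^{1/2}_\infty}\leq C$. Then the constants of Theorem \ref{thC} can
be taken independent of $T$, so that $\Te=\infty$. This is
\cite[Theorem 4]{C}. Indeed $K$ is now bounded, and $T$ only enters when
\eqref{P4} is integrated in time, for $V$ and for $Z$.

For $V$, use Duhamel's formula instead. Proposition \ref{propStri} with
$\beta=0$ holds for the heat flow, since the phase plays no role in that case.
Also $\|e^{\nu t\Delta}\|_{L^2\to L^\infty}\leq Ct^{-3/4}$. The
Hardy-Littlewood-Sobolev inequality in time gives, on $\R_+$,
$$
\|V\|_{L^2L^\infty}\leq C\|V_0\|_{1/2}+C\|V\cdot\n V\|_{L^{4/3}L^2}
\leq C\|V_0\|_{1/2}+C\|V\|_{L^4\dot H^1}\|V\|_{L^2\dot H^{3/2}}\leq C .
$$
For $Z$, replace $\|Z\|_{1/2}$ by $\|Z\|_{s_0+1}$ in \eqref{P4}. The proof of
\eqref{P4} allows this when $s_0<\frac12+d$, which is the case in Points 2.b
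and 2.c.
\end{rem}

\section{Appendix}

\subsection{Sobolev spaces and product laws}

The following inequalities are standard (see \cite[Chapters 1 and 2]{BCD}). We
include their proofs.

\begin{lem}\label{lemprod}
Uniformly in $s\in[0,1]$,
\begin{align}
\|f\cdot\n g\|_{s-1}&\leq C\|f\|_s\|g\|_{3/2},\label{P1}\\
\|fg\|_s&\leq C\|f\|_X\|g\|_s .\label{P2}
\end{align}
If $s>0$, $\kappa\geq0$ and $s+\kappa<\frac32$, then
\begin{equation}
\|f\otimes f\|_s\leq C_{s,\kappa}\big\||D|^{-\kappa}f\big\|_{L^\infty}\|f\|_{s+\kappa}.
\label{P3}
\end{equation}
If $0\leq d<s-\frac12$, then
\begin{equation}
\big\||D|^df\big\|_{L^\infty}\leq C_{d,s}\big(\|f\|_{1/2}+\|f\|_{s+1}\big).
\label{P4}
\end{equation}
\end{lem}
\textbf{Proof:} Inequality \eqref{P1} is dual to
$$
|(f\cdot\n g|\phi)_{L^2}|\leq
\|f\|_{L^{\frac6{3-2s}}}\|\n g\|_{L^3}\|\phi\|_{L^{\frac6{1+2s}}}
\leq C\|f\|_s\|g\|_{3/2}\|\phi\|_{1-s}.
$$
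Inequality \eqref{P2} is clear for $s=0$. For $s=1$ it follows from
$\|\n(fg)\|_{L^2}\leq\|f\|_{L^\infty}\|\n g\|_{L^2}+\|\n f\|_{L^3}\|g\|_{L^6}$.
Interpolating the linear map $g\mapsto fg$ gives the other cases.

For \eqref{P3}, let $f_j=\chi(2^{-j}D)f$, where $\chi\in\mathcal C_c^\infty$
equals $1$ near the origin. The multiplier $|\xi|^\kappa\chi(\xi)$ has an
integrable kernel, so
$\|f_j\|_{L^\infty}\leq C2^{j\kappa}\||D|^{-\kappa}f\|_{L^\infty}$. Write
$f\otimes f$ as the telescopic sum of
$$
u_j=f_{j+1}\otimes(f_{j+1}-f_j)+(f_{j+1}-f_j)\otimes f_j,\qquad j\in\mathbb Z .
$$
The spectrum of $u_j$ lies in a ball of radius $C2^j$, whence
$|(u_j|u_l)_{\dot H^s}|\leq C4^{s\min(j,l)}\|u_j\|_0\|u_l\|_0$. As $s>0$, this
implies
$$
\|f\otimes f\|_s^2\leq C\sum_j4^{js}\|u_j\|_0^2
\leq C\big\||D|^{-\kappa}f\big\|_{L^\infty}^2\sum_j4^{j(s+\kappa)}\|f_{j+1}-f_j\|_0^2,
$$
and the last sum is at most $C\|f\|_{s+\kappa}^2$.

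For \eqref{P4}, apply the Cauchy-Schwarz inequality to
$\int|\xi|^d|\widehat f|\,d\xi$ on $\{|\xi|\leq1\}$ and on $\{|\xi|>1\}$.
$\blacksquare$

\subsection{Strichartz estimate for the primitive system}

\subsubsection{Statement of the results}

The dispersion relation is
$$
\omega(\xi)=p\Big(\frac{\xi_3}{|\xi|}\Big),\qquad
p(\zeta)=\sqrt{F^{-2}+(1-F^{-2})\zeta^2}.
$$

\begin{lem}\label{lemdisp}
For $-2\leq q\leq1$, $t>0$, $\tau\in\R$ and $x\in\R^3$,
$$
\Big|\int_{\R^3}e^{ix\cdot\xi+i\tau\omega(\xi)-t|\xi|^2}|\xi|^q\,d\xi\Big|
\leq C_F\,t^{-\frac{3+q}2}\min\big(1,|\tau|^{-\frac12}\big).
$$
\end{lem}

\begin{prop}\label{propStri}
Let $r\in\{3,\infty\}$ and $0\leq\beta\leq\frac12-\frac1r$. Every
divergence-free oscillating field $f$ satisfies
$$
\|S_\ee(t)f\|_{L^2(\R_+;L^r)}\leq C_{F,\nu}\,\ee^{\frac\beta2}
\|f\|_{\frac12-\frac3r+\beta}.
$$
\end{prop}

\subsubsection{Proof of Lemma \ref{lemdisp}}

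By scaling we may take $t=1$. The bound by a constant is then obvious. Write
$\xi=\rho n$ with
$n=(\sqrt{1-\zeta^2}\cos\varphi,\sqrt{1-\zeta^2}\sin\varphi,\zeta)$, and
integrate in $\rho$ first. The integral equals
$$
\int_0^{2\pi}\!\!\int_{-1}^1e^{i\tau p(\zeta)}h(x\cdot n)\,d\zeta\,d\varphi,
\qquad h(y)=\int_0^\infty e^{i\rho y}\rho^{q+2}e^{-\rho^2}d\rho .
$$
The function $h$ is bounded. The function $\rho^{q+3}e^{-\rho^2}$ vanishes at
$0$, has a bounded derivative and has an integrable second derivative, uniformly
in $q$. Two integrations by parts therefore give $|h'(y)|\leq C(1+y^2)^{-1}$.

Fix $\varphi$. In the variable $\vartheta=\arccos\zeta\in[0,\pi]$, the function
$x\cdot n$ has the form $A\sin\vartheta+B\cos\vartheta$, so it has at most two
intervals of monotonicity. Thus $H(\zeta)=h(x\cdot n)$ satisfies
$$
\int_{-1}^1|H'(\zeta)|\,d\zeta\leq2\|h'\|_{L^1(\R)},
\quad\text{whatever the value of }x .
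$$
Since $F\neq1$, the function $p''=F^{-2}(1-F^{-2})p^{-3}$ does not vanish on
$[-1,1]$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} states that
$|\int_Ie^{i\phi}|\leq C(\inf_I|\phi''|)^{-1/2}$ for a smooth real function
$\phi$ on an interval $I$. Hence the primitive
$J(\zeta)=\int_{-1}^\zeta e^{i\tau p}$ is bounded by $C_F|\tau|^{-1/2}$, and
$$
\Big|\int_{-1}^1e^{i\tau p}H\,d\zeta\Big|
=\Big|J(1)H(1)-\int_{-1}^1JH'\,d\zeta\Big|\leq C_F|\tau|^{-1/2}.
$$
It remains to integrate in $\varphi$. $\blacksquare$

\subsubsection{Proof of Proposition \ref{propStri}}

With the same angles, an orthonormal basis of the divergence-free vectors at
frequency $\xi$ is
$$
E_1=(-\sin\varphi,\cos\varphi,0,0),\quad
E_2=(\cos\vartheta\cos\varphi,\cos\vartheta\sin\varphi,-\sin\vartheta,0),\quad
E_3=(0,0,0,1).
$$
On this space $\bP\cA$ is skew-symmetric, with $\bP\cA E_1=-\cos\vartheta\,E_2$
and $\bP\cA E_3=-F^{-1}\sin\vartheta\,E_2$. Its kernel is spanned by
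$\sin\vartheta\,E_1-F\cos\vartheta\,E_3$, which is the quasi-geostrophic
direction, and its other eigenvalues are $\pm i\omega(\xi)$. So
$$
S_\ee(t)f=\sum_\pm e^{\nu t\Delta\pm i\frac t\ee\omega(D)}f_\pm,
\qquad|\widehat{f_\pm}|\leq|\widehat f| .
$$
Set $q=\frac6r-1-2\beta$ and
$R(t)=|D|^{q/2}e^{\nu t\Delta\pm i\frac t\ee\omega(D)}$. We must show that $R$
maps $L^2$ to $L^2(\R_+;L^r)$ with norm at most $C\ee^{\beta/2}$. Consider
$$
R(t)R(t')^*=|D|^qe^{\nu(t+t')\Delta\pm i\frac{t-t'}\ee\omega(D)} .
$$
As $q\in[-2,1]$, Lemma \ref{lemdisp} bounds this operator from $L^1$ to
$L^\infty$. If $r=3$ then $q>0$, so its norm on $L^2$ is at most
$C(t+t')^{-q/2}$, and we apply the Riesz-Thorin theorem. In both cases, with $r'$
the conjugate exponent,
$$
\|R(t)R(t')^*\|_{L^{r'}\to L^r}
\leq C(t+t')^{\beta-1}\min\Big(1,\frac\ee{|t-t'|}\Big)^{\frac12-\frac1r}
\leq C\ee^\beta\,\Gamma(t,t'),
$$
where $\Gamma(t,t')=(t+t')^{\beta-1}|t-t'|^{-\beta}$ is symmetric and
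homogeneous of degree $-1$.

Let $\psi$ be a test function on $]0,\infty[\times\R^3$ and
$g(t)=\|\psi(t)\|_{L^{r'}}$. Using
$2g(t)g(t')\leq g(t)^2\sqrt{t/t'}+g(t')^2\sqrt{t'/t}$ and then $t'=ut$, we get
$$
\Big\|\int_0^\infty R(t)^*\psi(t)\,dt\Big\|_{L^2}^2
\leq C\ee^\beta\iint\Gamma(t,t')g(t)g(t')\,dt\,dt'
\leq C\ee^\beta\|g\|_{L^2}^2\int_0^\infty\frac{\Gamma(1,u)}{\sqrt u}\,du .
$$
The last integral is bounded uniformly in $\beta\in[0,\frac12]$. The proposition
follows by duality. $\blacksquare$

\subsection{On the rotating fluids system}

Let $\bar u(t,x_h)$ be a three-component solution of the two-dimensional
Navier-Stokes equations with data in $L^2(\R^2)$. In this part $w$ denotes the
divergence-free solution of
$$
\partial_tw-\nu\Delta w+\tfrac1\ee\bP(e_3\wedge w)
=-\bP(w\cdot\n w+w\cdot\n\bar u+\bar u\cdot\n w),\qquad w|_{t=0}=w_{0,\ee},
$$
$W$ solves the same problem with zero right-hand side, and $z=w-W$. Point 1 of
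\cite[Theorem 10]{C} implies that $z\to0$ in $L^\infty(\R_+;\dot H^{1/2})$
whenever $w_{0,\ee}$ is bounded in $\dot H^{1/2}\cap\dot H^\sigma$. This fails
for data that vary very slowly in $x_3$.

\begin{prop}
There are a smooth $\bar u$ and a family $w_{0,\ee}$, bounded in every
$\dot H^s$, for which $z$ does not tend to $0$ in $L^\infty(0,1;\dot H^{1/2})$.
\end{prop}
\textbf{Proof:} Choose real functions $g,\psi,\phi$ on $\R^2$, with Fourier
transforms in $\mathcal C_c^\infty(\R^2\setminus\{0\})$, such that $I(0)\neq0$,
where
$$
I(t)=\int_{\R^2}\phi\;\n_h^\perp e^{\nu t\Delta_h}\psi\cdot\n_he^{\nu t\Delta_h}g\,dx_h .
$$
Let $\chi$ be real on $\R$ with $\widehat\chi\in\mathcal C_c^\infty$ and
$\|\chi\|_{L^2}=1$. Put $\chi_\ee(x_3)=\ee\chi(\ee^2x_3)$ and
$$
\bar u=(e^{\nu t\Delta_h}g)\,e_3,\qquad
w_{0,\ee}=\chi_\ee\,(\n_h^\perp\psi,0),\qquad \Phi=\bP(\chi_\ee\phi\,e_3).
$$
The fields $W$ and $\Phi$ are bounded in $L^2$. Their spectra lie in a fixed
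annulus and in $\{|\xi_3|\leq C\ee^2\}$. On divergence-free vectors, the symbol
of $\bP(e_3\wedge\cdot)$ has norm $|\xi_3|/|\xi|$. Consequently, for $t\leq1$,
the four fields
$$
W-e^{\nu t\Delta}w_{0,\ee},\qquad\partial_3W,\qquad
\Phi-\chi_\ee\phi\,e_3,\qquad\tfrac1\ee\bP(e_3\wedge\Phi)
$$
are $O(\ee)$ in $L^2$. Bernstein's inequality gives
$\|\n\Phi\|_{L^3}=O(\ee^{1/3})$. Testing the equation of $z$ against $\Phi$, we
find
\begin{multline*}
\frac d{dt}(z|\Phi)=\big(z\,\big|\,\nu\Delta\Phi+\tfrac1\ee\bP(e_3\wedge\Phi)\big)
+(w\otimes w+z\otimes\bar u+\bar u\otimes z\,|\,\n\Phi)\\
-(\bar u^3\partial_3W|\Phi)-(W\cdot\n\bar u|\Phi).
\end{multline*}
Suppose that $z\to0$ in $L^\infty(0,1;\dot H^{1/2})$. Then $w$ is bounded in
$L^3$, and $\|z\otimes\bar u\|_{L^2}\leq C\|\bar u\|_{L^4(\R^2)}\|z\|_{1/2}$ by
the horizontal embedding $\dot H^{1/2}(\R^2)\subset L^4(\R^2)$. So $(z|\Phi)$
and the first three terms on the right tend to $0$ uniformly on $[0,1]$, whereas
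$(W\cdot\n\bar u|\Phi)\to I(t)$ uniformly. Thus $\int_0^tI=0$ for all $t\leq1$,
which contradicts $I(0)\neq0$. $\blacksquare$

\medskip
The step of \cite{C} that is affected is the anisotropic Strichartz estimate,
whose proof sums a positive power of $2^{j-k}$ over all $k\leq j+1$. That
estimate is not used for the primitive system. The example contradicts neither
global existence nor the theorem of \cite{CDGG} for data independent of $\ee$.

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis
and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343,
Springer, 2011.

\bibitem{C04} F. Charve, Global well-posedness and asymptotics for a geophysical
fluid system, \emph{Comm. Partial Differential Equations} 29 (2004).

\bibitem{C08} F. Charve, Global well-posedness for the primitive equations with
less regular initial data, \emph{Ann. Fac. Sci. Toulouse Math.} 17 (2008),
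221--238.

\bibitem{C19} F. Charve, Enhanced convergence rates and asymptotics for a
dispersive Boussinesq-type system with large ill-prepared data,
arXiv:1902.10609.

\bibitem{C20} F. Charve, Sharper dispersive estimates and asymptotics for a
Boussinesq-type system with larger ill-prepared initial data, arXiv:2011.09711.

\bibitem{C} F. Charve, Asymptotics for the rotating fluids and primitive systems
with large ill-prepared initial data in critical spaces, \emph{Tunisian J. Math.}
5 (2023), 171--213; arXiv:2204.05563. All our numbering and comments refer to
the arXiv text.

\bibitem{C26} F. Charve, Improved convergence rates and larger initial data for
the 3D-2D asymptotics of the rotating magnetohydrodynamic and rotating fluids
systems, arXiv:2606.22944.

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier,
\emph{Mathematical Geophysics}, Oxford University Press, 2006.

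\bibitem{EW} T. Elgindi and K. Widmayer, Sharp decay estimates for an
anisotropic linear semigroup and applications to the surface quasi-geostrophic
and inviscid Boussinesq systems, \emph{SIAM J. Math. Anal.} 47 (2015).

\bibitem{GT} C. Gentil and C. Tabary, Strichartz estimates for geophysical fluid
equations using Fourier restriction theory, arXiv:2401.09079.

\bibitem{GHPW} Y. Guo, C. Huang, B. Pausader and K. Widmayer, On the stabilizing
effect of rotation in the 3d Euler equations, arXiv:2010.10460.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities},
second edition, Cambridge University Press, 1952.

\bibitem{IMT} T. Iwabuchi, A. Mahalov and R. Takada, Global solutions for the
incompressible rotating stably stratified fluids, \emph{Math. Nachr.} 290
(2017).

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

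\end{thebibliography}

\end{document}
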